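\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem*{question}{Question}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the exponents of holomorphic eta quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the exponents of a holomorphic eta quotient $\prod_d\eta(d\tau)^{r_d}$ of weight $k$ can be when the level is unrestricted. The largest value of $\sum_d|r_d|$ has order $k(\log k)^4$, and the largest single exponent has order $k(\log k)^2$. For every fixed $j$ we find an asymptotic formula for the largest value of $|r_j|$. For $j=1$ it is $(1+o(1))k\log k$.

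This gives the extremal size of each fixed Fourier coefficient. We also show that Selberg's parity barrier holds for upper bound sieves with a given number of terms and moduli of arbitrary size. The proofs connect eta quotients with sieves through a factorization of the GCD kernel.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ lie in the upper half plane, let $q=e^{2\pi i\tau}$, and let $\eta(\tau)=q^{1/24}\prod_{m\geq1}(1-q^m)$ be the Dedekind eta function. An \emph{eta quotient} is a finite product
\[
f(\tau)=\prod_{d\in\N}\eta(d\tau)^{r_d},\qquad r_d\in\mathbb{Z}.
\]
Its \emph{weight} is $k=\frac12\sum_d r_d$, and its \emph{level} is the least common multiple of the $d$ with $r_d\neq0$. It has no zeros or poles in the upper half plane, and it is called \emph{holomorphic} if it has no pole at any cusp. The order of $f$ at a cusp with denominator $m$ is a positive multiple of $\sum_d r_d(m,d)^2/d$ (see \cite[Chapter 2]{K}). Hence $f$ is holomorphic if and only if
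\begin{equation}\label{hol}
\sum_d r_d\,\frac{(m,d)^2}{d}\geq0\qquad\text{for all }m\in\N .
\end{equation}
The exponents of a holomorphic eta quotient can cancel to a large extent. For instance, Jacobi's theta function $\eta(2\tau)^5\eta(\tau)^{-2}\eta(4\tau)^{-2}$ has weight $1/2$ and nine eta factors.

Zagier conjectured, and Mersmann \cite{M} proved, that up to rescaling there are only finitely many irreducible holomorphic eta quotients of each weight (see also \cite{Z}). A short proof was given by Bhattacharya \cite{B}. It follows that the exponents are bounded in terms of the weight alone, so the following quantities are finite.

\begin{definition}
For $k\in\frac12\N$ and $j\in\N$ put
\[
L(k)=\max\sum_d|r_d|,\qquad H(k)=\max\max_d|r_d|,\qquad H_j(k)=\max|r_j|,
\]
where the outer maxima run over the holomorphic eta quotients of weight $k$ and all levels.
\end{definition}

For a given level, Rouse and Webb \cite{RW} proved the following inequality.

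\begin{thmA}
If $\prod_{d\mid N}\eta(d\tau)^{r_d}$ is a holomorphic modular form of weight $k$ on $\Gamma_0(N)$, then
\[
\sum_{d\mid N}|r_d|\leq 2k\prod_{p\mid N}\Big(\frac{p+1}{p-1}\Big)^{\min(2,v_p(N))}.
\]
\end{thmA}

The product is unbounded in $N$. The standard examples with equality have weight exponential in the number of primes dividing $N$, and they give only $k(\log\log k)^4$ eta factors (see Example~\ref{ex}). This leaves the quantitative side of the finiteness theorem.

\begin{question}
How fast do $L(k)$, $H(k)$ and $H_j(k)$ grow with $k$?
\end{question}

To our knowledge none of these orders of growth has been determined before. Our first theorem gives the first two.

\begin{theorem}\label{thm1}
As $k\to\infty$,
\[
L(k)\asymp k(\log k)^4\qquad\text{and}\qquad H(k)\asymp k(\log k)^2 .
\]
\end{theorem}

For a fixed position the order is smaller, and we obtain the constant as well.

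\begin{theorem}\label{thm2}
For every fixed $j\in\N$, as $k\to\infty$,
\[
H_j(k)\sim \mathfrak{c}_j\,k\log k,\qquad\text{where}\quad \mathfrak{c}_j=\prod_{p\mid j}\frac{p^2+1}{p(p-1)} .
\]
\end{theorem}

We record two consequences. Write $f=q^{\nu}(1+a_1q+a_2q^2+\cdots)$.

\begin{corollary}\label{cor}
Let $k\to\infty$.
\begin{itemize}
\item[(1)] For fixed $m\in\N$, the maximum of $|a_m|$ over the holomorphic eta quotients of weight $k$ is $(1+o(1))(k\log k)^m/m!$.
\item[(2)] The maximum of $\max_d|r_d|$ over the holomorphic eta quotients of weight $k$ and squarefree level is $(1+o(1))k\log k$.
\end{itemize}
\end{corollary}

The constant in Theorem~\ref{thm2} comes from sieve theory.

\begin{definition}[Upper bound sieve]
An upper bound sieve is a finitely supported real sequence $(\theta_d)_{d\in\N}$ with $\theta_1=1$ and $\sum_{d\mid m}\theta_d\geq0$ for all $m\in\N$. Its main term is $\sum_d\theta_d/d$.
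\end{definition}

Selberg's sieve has support in $[1,n]$ and main term at most $2/\log n$. His examples built from the Liouville function show that the constant $2$ cannot be lowered for sieves with such support and weights of moderate size (see \cite{FI,G,S}). These examples give no information about moduli larger than the length of the sifted sequence. Since the level of an eta quotient is arbitrary, we need a version in which only the number of moduli is restricted.

\begin{theorem}\label{thm3}
The infimum of the main terms of all upper bound sieves with at most $n$ nonzero weights is $(2+o(1))/\log n$ as $n\to\infty$.
\end{theorem}

\begin{remark}
The upper bounds in Theorem~\ref{thm1} combine the inversion behind Theorem A with a separation of small and large primes. Both devices occur in the work on Zagier's conjecture \cite{B,M}, and we claim no novelty for that step. Our contributions are the matching constructions and the asymptotic formulas. We do not determine the constants in Theorem~\ref{thm1}.
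\end{remark}

\textbf{Notation:} The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and $(a,b)$ and $[a,b]$ are the greatest common divisor and the least common multiple.
\begin{itemize}
\item $\mu$, $\varphi$ and $\lambda$ are the functions of M\"obius, Euler and Liouville, and $\Omega(m)$ is the number of prime factors of $m$ counted with multiplicity.
\item An integer is \emph{$z$-smooth} if all its prime factors are at most $z$, and \emph{$z$-rough} if all of them exceed $z$. We put $V(z)=\prod_{p\leq z}(1-1/p)$, so that $V(z)\asymp1/\log z$ for $z\geq2$.
\item $\Q_+$ is the multiplicative group of positive rationals. Functions on $\N$ are extended by zero to $\Q_+$, and we write $r_d$ or $r(d)$ for their values.
\item On $\Q_+$ we write $(r*s)(c)=\sum_d r(d)s(c/d)$ and $\check r(d)=r(1/d)$. The unit mass at $d$ is $\delta_d$.
\item $w(r)=\sum_d r_d$. The exponents of an eta quotient of weight $k$ satisfy $w(r)=2k$.
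\end{itemize}

\section{Nonnegative GCD sums}

For coprime $a,b\in\N$ let $\kappa(a/b)=1/(ab)$. Equivalently, $\kappa(c)=\prod_p p^{-|v_p(c)|}$ for $c\in\Q_+$. For $m,d\in\N$ we have $\kappa(m/d)=(m,d)^2/(md)$, which is the kernel of G\'al's GCD sum \cite{Gal}.

\begin{definition}
A finitely supported function $r:\Q_+\to\mathbb{R}$ is \emph{admissible} if $r*\kappa\geq0$ on $\Q_+$.
\end{definition}

Admissibility is preserved by dilation $r\mapsto\delta_c*r$, by multiplication with a positive constant, and by adding a finitely supported nonnegative function. If $r$ is supported on $\N$, we put
\[
h_d(m)=\frac{(m,d)^2}{d},\qquad U_r(m)=\sum_d r_dh_d(m)\qquad(d,m\in\N).
\]
For coprime $a,b$ and $d\in\N$ we have $\kappa(a/(bd))=\kappa(a/d)/b$, and so $(r*\kappa)(a/b)=U_r(a)/(ab)$. Thus such an $r$ is admissible exactly when $U_r\geq0$ on $\N$. By \eqref{hol}, holomorphic eta quotients correspond to admissible integer-valued functions on $\N$.

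Let $Z(m)=1/m$ for $m\in\N$. The pairs of positive integers with ratio $a/b$ are $(ta,tb)$ with $t\in\N$. Therefore
\begin{equation}\label{factor}
Z*\check Z=\zeta(2)\,\kappa .
\end{equation}
This identity underlies the treatment of GCD sums by Dirichlet series in \cite{LS} and by random Euler products in \cite{LR}. We use it to produce admissible functions.

\begin{lemma}\label{product}
Let $(\theta_d)$ and $(\theta'_d)$ be upper bound sieves, and put $\rho(d)=\theta_d/d$ and $\sigma(d)=\theta'_d/d$. Then $\rho*\check\sigma$ is admissible. In particular, $\rho$ is admissible.
\end{lemma}

\begin{proof}
The function $\rho*Z$ is supported on $\N$, and $(\rho*Z)(m)=m^{-1}\sum_{d\mid m}\theta_d\geq0$. The same holds for $\sigma*Z$. By \eqref{factor},
\[
\zeta(2)\,(\rho*\check\sigma)*\kappa=(\rho*Z)*(\sigma*Z)^{\vee}\geq0 .
\]
The sums converge absolutely because $Z$ is square summable. For the last claim take $\sigma=\delta_1$.
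\end{proof}

Passing from real to integer exponents costs at most one unit for each term.

\begin{lemma}\label{round}
Let $k\in\frac12\N$. Let $r$ be admissible and supported on at most $n$ positive integers, where $n<2k$ and $w(r)>0$. Put $A=(2k-n)/w(r)$. Then there is a holomorphic eta quotient of weight $k$ whose exponents $\tilde r$ satisfy $\tilde r\geq Ar$ and $\|\tilde r-Ar\|_1=n$.
\end{lemma}

\begin{proof}
The integers $\lceil Ar_d\rceil$ have sum at most $2k$. Increase the one with $d=1$ until the sum equals $2k$, and call the result $\tilde r$. Then $\tilde r-Ar$ is nonnegative with total mass $n$, so $\tilde r$ is admissible.
\end{proof}

The next proposition bounds an admissible function in terms of the size of its support.

\begin{proposition}\label{norm}
Let $n$ exceed a suitable absolute constant, let $1\leq z\leq n^2$, and put
\[
\Pi=\prod_{z<p\leq n^2}\frac{p+1}{p-1}.
\]
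If $r$ is admissible and supported on at most $n$ positive $z$-rough integers, then
\[
\|r\|_1\leq2\Pi^2w(r)\qquad\text{and}\qquad\|r\|_\infty\leq5\Pi\,w(r).
\]
\end{proposition}

\begin{proof}
Let $G$ be the subgroup of $\Q_+$ generated by the primes in $(z,n^2]$, and let $\kappa_G=\kappa\one_G$. Then $\sum_c\kappa_G(c)=\Pi$. For $t\in\mathbb{Z}$ we have
\begin{equation}\label{local}
(p^2+1)p^{-|t|}-p\cdot p^{-|t-1|}-p\cdot p^{-|t+1|}=(p^2-1)\one_{t=0}.
\end{equation}
Hence $\iota*\kappa_G=\delta_1$, where $\iota$ is the convolution over $z<p\leq n^2$ of the functions
\[
\frac{(p^2+1)\delta_1-p\,\delta_p-p\,\delta_{1/p}}{p^2-1}.
\]
It satisfies $\|\iota\|_1=\Pi$ and $\|\iota\|_\infty\leq\prod_p\frac{p^2+1}{p^2-1}=\frac52$.

Put $v=r*\kappa$ and $v_0=r*\kappa_G$. Let $\mathcal{X}$ be the union of the at most $n$ cosets of $G$ that meet the support of $r$. Then $v_0$ vanishes outside $\mathcal{X}$. Suppose that $d$ and $d'$ lie in the support and in different cosets. Then $d'/d=gt$, where $g\in G$ and $t\neq1$ involves only primes larger than $n^2$. So
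\[
\sum_{c\in d'G}\kappa(c/d)=\Pi\,\kappa(t)\leq\Pi/n^2 .
\]
Summing over the cosets and over $d$ gives $\sum_{c\in\mathcal{X}}|v(c)-v_0(c)|\leq\Pi\|r\|_1/n$. Since $v\geq0$, we have $|v_0|\leq v_0+2|v-v_0|$. Since also $\sum_cv_0(c)=\Pi w(r)$, we obtain
\begin{equation}\label{v0}
\|v_0\|_1\leq\Pi\big(w(r)+2\|r\|_1/n\big).
\end{equation}

By Mertens' theorem $\Pi\ll(\log n)^2$, so we may assume that $4\Pi^2\leq n$. From $r=\iota*v_0$ and \eqref{v0} we get $\|r\|_1\leq\Pi^2w(r)+\frac12\|r\|_1$, which is the first bound. Inserting it in \eqref{v0} gives $\|v_0\|_1\leq2\Pi w(r)$. The second bound follows from $\|r\|_\infty\leq\|\iota\|_\infty\|v_0\|_1$.
\end{proof}

\begin{example}\label{ex}
Let $r$ be the convolution over $p\leq y$ of $(p^2+1)\delta_p-p\delta_1-p\delta_{p^2}$. By \eqref{local} it defines a holomorphic eta quotient, with
\[
2k=\prod_{p\leq y}(p-1)^2,\qquad\|r\|_1=\prod_{p\leq y}(p+1)^2 .
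\]
So it attains the bound of Theorem A. Here $\log k\asymp y$, and $\|r\|_1\asymp k(\log\log k)^4$.
\end{example}

\section{Sieve weights}

To go beyond Example~\ref{ex} we must use primes as large as a power of $k$. For this we quote Selberg's construction (see \cite[Chapter 3]{HR}).

\begin{lemma}\label{selberg}
Let $y,D\geq2$, $P=\prod_{p\leq y}p$ and $J=\sum_{m\leq D,\ m\mid P}1/\varphi(m)$. There is an upper bound sieve $(\theta_d)$, supported on the divisors of $P$ up to $D^2$, with main term $1/J$. When $y=D$ we have $J\geq\log D$, and $\theta_d\to\mu(d)$ for each fixed $d$ as $D\to\infty$.
\end{lemma}

Explicitly, $\theta_d=\sum_{[a,b]=d}\xi_a\xi_b$, where
\[
\xi_a=\frac{\mu(a)\,a}{\varphi(a)J}\sum_{m\leq D/a,\ am\mid P}\frac1{\varphi(m)} .
\]
The last claim follows from $\sum_{m\leq x,\,(m,a)=1}\mu^2(m)/\varphi(m)\sim\frac{\varphi(a)}{a}\log x$, which gives $\xi_a\to\mu(a)$.

We also quote Selberg's extremal examples for the linear sieve (see \cite[Chapter 4]{G} or \cite[Chapter 12]{FI}).

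\begin{lemma}\label{parity}
Fix $S\geq2$. As $z\to\infty$, uniformly for $x=z^s$ with $2\leq s\leq S$ and for either sign,
\[
\sum_{\substack{m\leq x\\ m\ z\text{-rough}}}\big(1\pm\lambda(m)\big)=xV(z)\big(1+O(e^{-s})+o(1)\big),
\]
with an absolute implied constant.
\end{lemma}

Indeed, the two sums are $xV(z)(f(s)+o(1))$ and $xV(z)(F(s)+o(1))$, where $f$ and $F$ are the lower and upper functions of the linear sieve. Both functions are $1+O(e^{-s})$.

\section{Proof of Theorem \ref{thm1}}

\begin{proof}
Let $r$ be the exponents of a holomorphic eta quotient of weight $k\geq2$. Its support has at most $\|r\|_1$ elements. Apply Proposition~\ref{norm} with $z=1$ and $n=\max(\|r\|_1,n_0)$, where $n_0$ is a large absolute constant. Since $\Pi\ll(\log n)^2$, we get $\|r\|_1\ll k(\log n)^4$, and hence $\log n\ll\log k$. Thus $\|r\|_1\ll k(\log k)^4$ and $\|r\|_\infty\ll k(\log k)^2$.

For the lower bounds let $k$ be large, $y=k^{1/80}$ and $D=y^{20}$. Take $\theta$, $P$ and $J$ from Lemma~\ref{selberg}. Give each divisor $m$ of $P$ the probability $V(y)/\varphi(m)$. A prime $p\leq y$ then divides $m$ with probability $1/p$, so $\log m$ has mean $\sum_{p\leq y}(\log p)/p\leq2\log y$. By Markov's inequality,
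\begin{equation}\label{JV}
JV(y)=\PP(m\leq D)\geq9/10 .
\end{equation}

Put $\rho(d)=\theta_d/d$ and $r=\rho*\check\rho$. By Lemma~\ref{product}, $r$ is admissible. Its support has at most $D^4=k$ elements, and
\begin{equation}\label{wr}
r(1)=\sum_d\rho(d)^2\geq1,\qquad 0<w(r)=J^{-2}\ll(\log k)^{-2}.
\end{equation}

We next bound $\|r\|_1$ from below. Let $Z_y$ be the restriction of $Z$ to the $y$-smooth integers. Let $\mu_y(d)=\mu(d)/d$ for $d\mid P$, and $\mu_y(d)=0$ otherwise. Then $\mu_y*Z_y=\delta_1$. The function $\beta=\rho*Z_y$ is nonnegative and has $\beta(1)=1$. By \eqref{JV}, $\|\beta\|_1=1/(JV(y))\leq10/9$. Hence
\[
\|\beta*\check\beta-\delta_1\|_1=\|\beta\|_1^2-1<1/4 .
\]
Since $r=(\mu_y*\check\mu_y)*(\beta*\check\beta)$, it follows that
\begin{equation}\label{l1}
\|r\|_1\geq\frac34\|\mu_y*\check\mu_y\|_1=\frac34\prod_{p\leq y}\Big(1+\frac1p\Big)^2\gg(\log k)^2 .
\end{equation}

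The dilate $\delta_P*r$ is supported on $\N$. Apply Lemma~\ref{round} to it with $n=k$. By \eqref{wr}, $A=k/w(r)\gg k(\log k)^2$. We obtain a holomorphic eta quotient of weight $k$ which, by \eqref{wr} and \eqref{l1}, satisfies
\[
\tilde r_P\geq A\gg k(\log k)^2,\qquad\|\tilde r\|_1\geq A\|r\|_1-k\gg k(\log k)^4 .\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

\subsection{Properties of a random cusp}
Given a finite set $\mathcal{Q}$ of primes, let $M$ be the random integer composed of primes of $\mathcal{Q}$ whose exponents are independent, with
\[
\PP(v_p(M)=0)=\frac{p}{p+1},\qquad\PP(v_p(M)=i)=\frac{p-1}{p^i(p+1)}\quad(i\geq1).
\]
Averaging \eqref{hol} over $m=M$ will recover the weight, as in the valence formula.

\begin{lemma}\label{cusp}
Let $d$ be composed of primes of $\mathcal{Q}$, and let $b\mid d$. Then
\begin{itemize}
\item[(1)] $\PP(d\mid M)\leq1/d$,
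\item[(2)] $\E\,h_d(M)=1$,
\item[(3)] $\E\big[h_d(M)\one_{b\nmid M}\big]\leq\sum_{p\mid b}1/p$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i\geq1$ we have $\PP(p^i\mid M)=p^{1-i}/(p+1)\leq p^{-i}$, which gives (1). The function $h_d(M)$ is a product of independent local factors, and $h_{p^a}(p^i)=p^ip^{-|i-a|}$. Therefore
\[
\PP(v_p(M)=i)\,h_{p^a}(p^i)=\frac{p-1}{p+1}\times
\begin{cases}
p^{-|i-a|},&i\geq1,\\[2pt]
\sum_{t\leq0}p^{-|t-a|},&i=0.
\end{cases}
\]
The sum over all $i\geq0$ is $1$, which gives (2). If $a\geq1$, the sum over $i<a$ is $1/(p+1)$. When $b\nmid M$, some $p\mid b$ has $v_p(M)<v_p(d)$. This gives (3).
\end{proof}

\begin{lemma}\label{smooth}
Let $z\geq j$, and let $r$ be admissible and supported on $z$-smooth integers. Then $|r_j|\leq\mathfrak{c}_j\,w(r)/V(z)$.
\end{lemma}

\begin{proof}
Let $\mathcal{Q}$ be the set of primes up to $z$. Fix $p\in\mathcal{Q}$ and put $a=v_p(j)$. If $a=0$, set
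\[
\gamma_p(0)=\frac{p^2}{p^2-1},\qquad\gamma_p(1)=-\frac1{p^2-1}.
\]
If $a\geq1$, set
\[
\gamma_p(a)=\frac{p^2+1}{p^2-1}\,p^{-a},\qquad\gamma_p(a\pm1)=-\frac{p}{p^2-1}\,p^{-(a\pm1)} .
\]
All other $\gamma_p(i)$ are zero. Then $\sum_i\gamma_p(i)h_{p^t}(p^i)=\one_{t=a}$ for every $t\geq0$. This is immediate for $a=0$, and it is \eqref{local} for $a\geq1$. Comparing with the law of $v_p(M)$, we find that for all $i$,
\[
\frac{|\gamma_p(i)|}{\PP(v_p(M)=i)}\leq
\begin{cases}
p/(p-1),&a=0,\\[2pt]
(p^2+1)/(p-1)^2,&a\geq1.
\end{cases}
\]
For $z$-smooth $m$ put $\gamma(m)=\prod_{p\leq z}\gamma_p(v_p(m))$. Taking products over $p$, we get $r_j=\sum_m\gamma(m)U_r(m)$ and $|\gamma(m)|\leq\mathfrak{c}_j\PP(M=m)/V(z)$. The lemma follows, because $U_r\geq0$ and $\E\,U_r(M)=w(r)$.
\end{proof}

\subsection{Preparation of the proofs of Theorem \ref{thm2} and Theorem \ref{thm3}}
Lemma~\ref{parity} cannot be applied to large moduli. We shall discard their multiples, which is allowed because $U_r\geq0$. We must make sure that each remaining modulus keeps almost all of its multiples. This is done by a greedy closure argument.

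\begin{lemma}\label{closure}
Let $K\in\N$ and $0<\varepsilon\leq1$. Let $\B_0$ be a finite set of positive integers $b$ with $\Omega(b)\leq K$, and suppose that $\sum_{b\in\B_0}1/b<(1+2^K/\varepsilon)^{-K}$. Then there is a set $\B\supseteq\B_0$ of divisors of elements of $\B_0$ such that $1\notin\B$ and
\[
\sum_{b\in\B,\ g\mid b}\frac gb\leq\varepsilon\qquad\text{for every }g\in\N\setminus\B .
\]
\end{lemma}

\begin{proof}
For $t=1,\dots,K$, form $\B_t$ from $\B_{t-1}$ by adding every $g$ with
\[
\Omega(g)=K-t\qquad\text{and}\qquad\sum_{b\in\B_{t-1},\ g\mid b}\frac gb>\varepsilon .
\]
Each $b$ has at most $2^K$ divisors, so the reciprocals of the added integers have sum at most $(2^K/\varepsilon)\sum_{b\in\B_{t-1}}1/b$. Thus $\B=\B_K$ satisfies $\sum_{b\in\B}1/b<1$, and so $1\notin\B$.

Let $g\notin\B$. If $\Omega(g)\geq K$, then $g$ has no multiple in $\B$. If $\Omega(g)=K-t$ with $t\geq1$, then all multiples of $g$ in $\B$ already lie in $\B_{t-1}$. The required bound holds because $g$ was not added at step $t$.
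\end{proof}

\begin{proposition}\label{rough}
Fix $0<\alpha\leq1/2$. Let $n$ be sufficiently large in terms of $\alpha$, and put $z=n^{\alpha^2}$. If $R$ is admissible and supported on at most $n$ positive $z$-rough integers, then
\[
U_R(1)\leq\Big(\frac12+O(\alpha)\Big)V(z)\,w(R)\log n ,
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
Throughout, $o(1)$ refers to $n\to\infty$ with $\alpha$ fixed, and is uniform in $R$. Put
\[
Y=n^{1+\alpha},\qquad X=n^{1+2\alpha},\qquad K=\lceil6/\alpha^2\rceil,\qquad\varepsilon=n^{-\alpha/(2K)} .
\]
Since $z^K\geq n^6\geq X^3$, every $z$-rough $d\leq X^3$ has $\Omega(d)\leq K$. In Proposition~\ref{norm} we now have $\Pi\ll\alpha^{-4}$, so
\begin{equation}\label{Rnorm}
\|R\|_1\ll\alpha^{-8}w(R).
\end{equation}

For each $d>Y$ in the support of $R$, choose a divisor $b>Y$ with $\Omega(b)\leq K$. We can take $b=d$ if $\Omega(d)\leq K$, and otherwise any divisor with exactly $K$ prime factors. The set $\B_0$ of these divisors has $\sum_{b\in\B_0}1/b\leq n^{-\alpha}$. For large $n$ this is less than $(1+2^K/\varepsilon)^{-K}$. Let $\B$ be the set given by Lemma~\ref{closure}.

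Call an integer \emph{free} if no element of $\B$ divides it. A free $d$ in the support of $R$ satisfies $d\leq Y$, and none of its divisors lies in $\B$. Hence
\begin{equation}\label{free}
\sum_{b\in\B}\frac{d}{[b,d]}=\sum_{b\in\B}\frac{(b,d)}b\leq\sum_{g\mid d}\ \sum_{b\in\B,\ g\mid b}\frac gb\leq2^K\varepsilon .
\end{equation}
Put $w_0=\sum_{d\text{ free}}R_d$.

\medskip
\emph{Step 1: comparison of $w_0$ with $w(R)$.}
Let $\mathcal{Q}$ be the set of primes dividing some element of the support, and let $d$ be in the support. If $d$ is not free, it is divisible by some $b\in\B$, and Lemma~\ref{cusp}(3) gives $\E[h_d(M)\one_{M\text{ free}}]\leq K/z$. If $d$ is free, then Lemma~\ref{cusp} and \eqref{free} give
\[
\E\big[h_d(M)\one_{M\text{ not free}}\big]\leq\E\big[h_d(M)\one_{d\nmid M}\big]+d\sum_{b\in\B}\PP\big([b,d]\mid M\big)\leq\frac Kz+2^K\varepsilon .
\]
In both cases $\E[h_d(M)\one_{M\text{ free}}]=\one_{d\text{ free}}+o(1)$. Since $U_R\geq0$, we conclude that
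\begin{equation}\label{step1}
w(R)=\E\,U_R(M)\geq\E\big[U_R(M)\one_{M\text{ free}}\big]=w_0+o(\|R\|_1).
\end{equation}

\medskip
\emph{Step 2: an upper bound for a Liouville-weighted sum.}
Let $a(m)=1-\lambda(m)$ if $m\leq X$ is $z$-rough, and $a(m)=0$ otherwise. Consider
\[
\Sigma=\sum_{m\text{ free}}a(m)U_R(m)=\sum_dR_d\sum_{m\text{ free}}a(m)h_d(m).
\]
Fix $d$ in the support. We first dispose of the terms with $d\nmid m$. If $d>X^3$, then $h_d(m)\leq1/X$ for all $m\leq X$. If $d\leq X^3$, then grouping by $e=(m,d)$ gives
\[
\sum_{m\leq X,\ d\nmid m}h_d(m)\leq\sum_{e\mid d,\ e<d}\frac{e^2}d\cdot\frac Xe\leq\frac{2^KX}z ,
\]
because $d/e>z$. In both cases these terms contribute $o(XV(z))$ to the inner sum.

The terms with $d\mid m$ contribute $d\sum_{m\text{ free},\ d\mid m}a(m)$. This is zero unless $d$ is free. If $d$ is free, then by \eqref{free} we can drop the condition that $m$ is free at a cost of at most
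\[
2d\sum_{b\in\B}\frac X{[b,d]}\leq2^{K+1}\varepsilon X=o(XV(z)).
\]
Moreover $d\leq Y$, so $z^{1/\alpha}\leq X/d\leq z^{2/\alpha^2}$. Lemma~\ref{parity} now gives
\[
d\sum_{d\mid m}a(m)=d\sum_{\substack{l\leq X/d\\ l\ z\text{-rough}}}\big(1-\lambda(d)\lambda(l)\big)=XV(z)\big(1+O(e^{-1/\alpha})+o(1)\big).
\]
Summing over $d$, we get $\Sigma=XV(z)\big(w_0+O(e^{-1/\alpha}\|R\|_1)\big)$ for large $n$. By \eqref{Rnorm}, \eqref{step1} and the bound $\alpha^{-8}e^{-1/\alpha}\ll\alpha$,
\begin{equation}\label{step2}
\Sigma\leq\big(1+O(\alpha)\big)XV(z)\,w(R).
\end{equation}

\medskip
\emph{Step 3: the contribution of the primes.}
Consider the primes $p\in(z,X]$ that do not lie in $\B$ and do not divide any $d\leq X^3$ in the support. These conditions exclude at most $2Kn$ primes, so $(1+o(1))X/\log X$ primes remain. Each of them is free and has $a(p)=2$. For $d\leq X^3$ in the support we have $h_d(p)=h_d(1)$. For $d>X^3$ both values lie in $[0,1/X]$. So $U_R(1)\leq U_R(p)+\|R\|_1/X$.

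All terms of $\Sigma=\sum_{m\text{ free}}a(m)U_R(m)$ are nonnegative. Averaging over the remaining primes therefore gives
\[
U_R(1)\leq(1+o(1))\frac{\log X}{2X}\,\Sigma+\frac{\|R\|_1}X .
\]
We insert \eqref{step2} and $\log X=(1+2\alpha)\log n$. The last term is negligible by \eqref{Rnorm}, since $V(z)\log n\gg1$. This proves the proposition.
\end{proof}

We now combine the estimates for small and large primes.

\begin{proposition}\label{sparse}
Fix $j\in\N$. As $n\to\infty$, uniformly over all admissible $r$ supported on at most $n$ positive integers,
\[
|r_j|\leq\Big(\frac12+o(1)\Big)\mathfrak{c}_j\,w(r)\log n .
\]
\end{proposition}

\begin{proof}
Fix $0<\alpha\leq1/2$, and let $n$ be large, so that $z=n^{\alpha^2}\geq j$. Write each integer as $st$, with $s$ being $z$-smooth and $t$ being $z$-rough. Define
\[
R_t=\sum_sr_{st},\qquad r'_s=\sum_t\frac{r_{st}}t .
\]
Let $\mathcal{Q}$ be the set of primes up to $z$. For $z$-rough $m$, Lemma~\ref{cusp}(2) gives $U_R(m)=\E\,U_r(mM)\geq0$. For $z$-smooth $m$ we have $U_{r'}(m)=U_r(m)\geq0$. In general $U_R(m)$ depends only on the rough part of $m$, and $U_{r'}(m)$ only on the smooth part. So $R$ and $r'$ are admissible. Also
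\[
w(R)=w(r),\qquad w(r')=\sum_t\frac{R_t}t=U_R(1).
\]
By Lemma~\ref{smooth} and Proposition~\ref{rough},
\[
|r'_j|\leq\frac{\mathfrak{c}_j\,U_R(1)}{V(z)}\leq\Big(\frac12+O(\alpha)\Big)\mathfrak{c}_j\,w(r)\log n .
\]
Finally, Proposition~\ref{norm} gives $|r_j-r'_j|\leq\|r\|_1/z\ll w(r)(\log n)^4/z$. Since $\alpha$ is arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Theorem~\ref{thm1}, a holomorphic eta quotient of weight $k$ has $O(k(\log k)^4)$ nonzero exponents. Proposition~\ref{sparse} with $w(r)=2k$ gives $H_j(k)\leq(1+o(1))\mathfrak{c}_jk\log k$.

For the lower bound take $y=D=\sqrt k/\log k$ in Lemma~\ref{selberg}, and put $\rho(d)=\theta_d/d$. The weights $\mu(d)\one_{d\mid j}$ form an upper bound sieve. Let $\sigma(d)=\mu(d)\one_{d\mid j}/d$ and
\[
r=\delta_j*\rho*\check\sigma .
\]
By Lemma~\ref{product}, $r$ is admissible. It is supported on at most $n=jD^2=o(k)$ positive integers. Furthermore,
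\[
0<w(r)=\frac{\varphi(j)}{jJ}\leq\frac{\varphi(j)}j\cdot\frac{2+o(1)}{\log k},\qquad r_j=\sum_{d\mid j}\frac{\mu(d)\theta_d}{d^2}\longrightarrow\prod_{p\mid j}\Big(1+\frac1{p^2}\Big).
\]
Lemma~\ref{round} gives a holomorphic eta quotient of weight $k$ with
\[
\tilde r_j\geq\frac{2k-n}{w(r)}\,r_j\geq(1+o(1))\,k\log k\prod_{p\mid j}\frac{1+p^{-2}}{1-p^{-1}}=(1+o(1))\,\mathfrak{c}_j\,k\log k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $(\theta_d)$ be an upper bound sieve with at most $n$ nonzero weights. By Lemma~\ref{product}, $\rho(d)=\theta_d/d$ is admissible. It has $\rho(1)=1$, and $w(\rho)$ is the main term. Proposition~\ref{sparse} with $j=1$ gives $w(\rho)\geq(2+o(1))/\log n$. Conversely, Lemma~\ref{selberg} with $y=D=\sqrt n$ gives a sieve with at most $n$ nonzero weights and main term at most $2/\log n$.
\end{proof}

\section{Proof of Corollary \ref{cor}}

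For (1), write $\log(1+a_1q+a_2q^2+\cdots)=\sum_{i\geq1}b_iq^i$. By the product formula for $\eta$, each $b_i$ is a fixed linear combination of the $r_d$ with $d\mid i$, and $b_1=-r_1$. Theorem~\ref{thm2} gives $b_i\ll_ik\log k$. Exponentiating, we obtain
\[
a_m=\frac{(-r_1)^m}{m!}+O_m\big((k\log k)^{m-1}\big).
\]
The claim now follows from the case $j=1$ of Theorem~\ref{thm2}.

For (2), the eta quotient constructed above for $j=1$ has squarefree level, which gives the lower bound. For the upper bound we use the Atkin--Lehner symmetry. Let $r$ be the exponents of a holomorphic eta quotient of weight $k$ and squarefree level $N$, and let $e\mid N$. The map $d\mapsto d^*=de/(d,e)^2$ is an involution of the divisors of $N$, and $\kappa(m^*/d^*)=\kappa(m/d)$ for $m,d\mid N$. Condition \eqref{hol} depends only on $(m,N)$, so it suffices to check it for $m\mid N$. Hence the exponents $r^*_d=r_{d^*}$ again define a holomorphic eta quotient of weight $k$. Therefore $|r_e|=|r^*_1|\leq H_1(k)=(1+o(1))k\log k$. \qed

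\end{document}
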